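\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\sA}{\mathcal A}
\newcommand{\sC}{\mathcal C}
\newcommand{\sG}{\mathcal G}
\newcommand{\sJ}{\mathcal J}
\newcommand{\sL}{\mathcal L}
\newcommand{\sO}{\mathcal O}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\rank}{rank}

\title[Picard number three and infinite automorphism group]{A Calabi-Yau threefold of Picard number three with infinite automorphism group}
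\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a simply connected Calabi-Yau threefold of Picard number $3$ with infinite automorphism group. This is the smallest possible Picard number.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All varieties in this paper are defined over $\C$. By a Calabi-Yau threefold we mean a smooth projective threefold $X$ with trivial canonical bundle and $h^1(X,\sO_X)=0$.

Our purpose is to determine the smallest Picard number $\rho(X)$ of a Calabi-Yau threefold $X$ for which $\Aut(X)$ is infinite. The main result is Theorem \ref{thm:main}, which shows that this number is $3$. This settles a problem left open by Lazi\'c, Oguiso and Peternell in \cite{LOP13}, and recorded again in \cite{HK14} and \cite{LOP16}.

Let us recall what was known. The group $\Aut(X)$ is finite when $\rho(X)=1$, and also when $\rho(X)=2$ by a theorem of Oguiso (\cite[Theorem~1.2]{Og14}). Borcea (\cite{Bo91}) found an example with $\rho(X)=4$ and infinite $\Aut(X)$. To our knowledge, no example of smaller Picard number has been found since. For $\rho(X)=3$, it is proved in \cite{LOP13} that $\Aut(X)$ is either finite or isomorphic to $\Z$ up to finite kernel and cokernel. It is finite if moreover $\pi_1(X)$ is infinite (\cite{OS01}, \cite{HK14}).

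Our threefold is fibered in abelian surfaces over $\P^1$, and the automorphisms are translations along the fibers. The construction has three steps:

(i) find a pencil of genus two curves with seven nodal members and one further singular member, at which the monodromy has eigenvalues $1,1,i,-i$ (Sections \ref{ss:example}, \ref{ss:singular});

(ii) compute the Mordell-Weil group of its Jacobian, and show that a certain analytic Tate-Shafarevich group vanishes (Section \ref{ss:MW});

(iii) fill in the eighth fiber by a bielliptic surface of multiplicity $4$ (Section \ref{ss:log}).

There are two difficulties.

(I) Degenerating a pencil lowers its Mordell-Weil rank, but the lost divisor classes usually come back as components of reducible fibers, so that the Picard number does not drop. Step (iii) avoids this, because the new fiber is irreducible.

(II) Step (iii) is a transcendental operation, and in general it destroys projectivity. The vanishing in step (ii) is what allows us to write down an ample line bundle (Proposition \ref{pp:projective}).

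Both general ingredients have been used before. Calabi-Yau threefolds arising as compactified Jacobians of genus two pencils were studied by Donagi, Gao and Schulz, following M.-H. Saito (\cite[Section~4]{DGS08}). Step (iii) is a version of Kodaira's logarithmic transformation (\cite{Ko64}). The same kind of local modification, with a bielliptic fiber of multiplicity $4$, appears in the recent non-K\"ahler constructions of complex structures on $S^6$ by Alp\"oge and Claude (see \cite{En26}) and by Viaclovsky (\cite{Vi26}). Our treatment of (II) is in the spirit of the classical theory of Ogg and Shafarevich.

We end with two complements, given in Section \ref{ss:application}. First, the automorphism group stays infinite under all small deformations. Second, if nef line bundles are semi-ample, then every example of Picard number $3$ has a fibration with the same Mordell-Weil rank and with irreducible fibers. Semi-ampleness is assumed only for this converse.

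\medskip

\noindent{\bf Notations and conventions.}
We write $t$ for the affine coordinate of $\P^1$, and put $K:=\C(t)$ and $U:=\P^1\setminus\{\infty\}$.

$\Delta\subset\P^1$ is a small disc around $\infty$ with coordinate $\tau=1/t$, and $\kappa:\wt\Delta\to\Delta$ is the covering $\tau=s^4$. The punctured discs are $\Delta^*$ and $\wt\Delta^*$.

$T_a$ is the fiberwise translation by a section $a$.

If a group $G$ acts on an abelian group $V$, then $V^G$ and $V_G$ are the invariants and the coinvariants.

A fiber is called irreducible if its support is irreducible.

\section{An explicit pencil and main Theorem}\label{ss:example}

Everything is built from the following family of curves.

\begin{example}\label{ex:main}
Put $W:=tx+1$ and
$$P(t,x):=x^5+3x^3W+3xW^2+x^2W^2+(1-t)W^3 .$$
We shall use two other expressions of $P$:
\begin{equation}\label{eq:P1}
P=\frac{(x^2+W)^3-W^4}{x}+W^2(x^2+W),
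\end{equation}
\begin{equation}\label{eq:P2}
\begin{split}
P={}&x^5+(t^2+3t)x^4+(-t^4+t^3+3t^2+2t+3)x^3\\
&+(-3t^3+3t^2+6t+1)x^2+(-3t^2+3t+3)x+1-t .
\end{split}
\end{equation}
Let $\sC\to U$ be the family of curves
$$C_t:\ y^2=P(t,x),$$
each completed by one smooth point $o$ over $x=\infty$. Every $C_t$ is an integral projective curve of arithmetic genus two. The forms $dx/y$ and $x\,dx/y$ are a basis of the direct image of $\omega_{\sC/U}$. We denote by $J$ the Jacobian of the generic fiber, an abelian surface over $K$, and by $Y\to U$ the compactified relative Jacobian.
\end{example}

\begin{theorem}\label{thm:main}
There are a simply connected Calabi-Yau threefold $X$ and a morphism $f:X\to\P^1$ with the following properties:

(i) $\rho(X)=h^{1,1}(X)=h^{2,1}(X)=3$;

(ii) $f^{-1}(U)$ is biholomorphic to $Y$ over $U$, and the fiber over $\infty$ is a smooth bielliptic surface with multiplicity $4$;

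(iii) $J(K)\cong\Z$, and this group acts faithfully on $X$ by biregular automorphisms.

In particular, the smallest Picard number of a Calabi-Yau threefold with infinite automorphism group is $3$.
\end{theorem}

The proof is completed in Section \ref{ss:proof}.

\begin{remark}
Kim, Oguiso and Shinder (\cite{KOS26}) show that a K3 fibration of a simply connected Calabi-Yau threefold has no fiber of multiplicity greater than $2$. By (ii), this bound does not extend to fibrations in abelian surfaces.
\end{remark}

\section{Singular members of the pencil}\label{ss:singular}

\subsection{The members over $U$}

\begin{lemma}\label{lem:irreducible}
The polynomial
$$R(r):=2r^7+3r^6-8r^5-8r^4+10r^3+7r^2-10r+3$$
is irreducible over $\Q$.
\end{lemma}

\begin{proof}
We argue as in Sch\"onemann's criterion. We have $R=h^2+2k$, where
$$h=r^3+r+1,\qquad k=r^7+r^6-4r^5-5r^4+4r^3+3r^2-6r+1 .$$
The polynomial $h$ is irreducible modulo $2$, and $k\equiv r^2+r+1\not\equiv0$ modulo the ideal $(2,h)$.

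Suppose that $R=R_1R_2$ with non-constant $R_1,R_2\in\Z[r]$. If $R_1\equiv R_2\equiv h$ modulo $2$, then $k\in(2,h)$, which is not the case. So we may assume $R_1\equiv1$ and $R_2\equiv h^2$ modulo $2$. Then $R_1$ is linear, and up to sign $R_1=2r-c$ with $c\in\Z$. From $R(1)=-1$ we get $c=1$ or $3$. But neither $3$ nor $5$ divides $R(-1)=11$.
\end{proof}

\begin{proposition}\label{pp:nodal}
The polynomial $P$ is irreducible, and $\sC$ is a smooth rational surface. Exactly seven of the curves $C_t$ $(t\in U)$ are singular, and each of them has one node and no other singularity.
\end{proposition}

\begin{proof}
On the open set $\{xW\neq0\}$ of the $(t,x)$-plane, put
$$w:=\frac Wx=t+\frac1x,\qquad r:=\frac{x+w}{w^2}.$$
This identifies it with the open set $\{w(rw-1)\ne0\}$ of the $(w,r)$-plane. The inverse is given by $x=w(rw-1)$ and $t=w-1/x$. Put $\ell:=r-1$ and $q:=r^2+r-1$. By (\ref{eq:P1}),
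\begin{equation}\label{eq:P3}
P=x^2\big((x+w)^3+xw^2(x+w)-xw^4\big)=x^2w^5(rqw-\ell).
\end{equation}

Let $B$ be the plane curve $P=0$. If $W=0$, then $P=x^5\neq0$. The only point of $B$ with $x=0$ is $(t,x)=(1,0)$, and $\partial P/\partial x=3$ there. By (\ref{eq:P3}), the rest of $B$ is isomorphic to the open set $\{rq\ell\ne0\}$ of the $r$-line, via
$$w=\frac{\ell}{rq},\qquad x=-\frac{r\ell}{q^2},\qquad t=\varphi(r):=\frac{r^5+3r^4-5r^2+r+1}{r^3-2r+1}.$$
Hence $B$ is smooth and irreducible. So $P$ is irreducible and $\sC$ is smooth.

The multiple roots of $P(t,\cdot)$ are the ramification points of $B\to U$, and the multiplicity is the ramification index. We compute
$$\varphi'(r)=\frac{R(r)}{(r^3-2r+1)^2}.$$
By Lemma \ref{lem:irreducible}, $R$ has seven simple roots, and $rq\ell$ vanishes at none of them. Let $\alpha$ be one of these roots. Since $[\Q(\alpha):\Q]=7$ is prime, $\varphi(\alpha)$ has degree $1$ or $7$ over $\Q$. If it were rational, all seven roots would lie in one fiber of $\varphi$, which has at most five points. So the seven critical values are distinct. This proves the statement on the singular members.

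Finally, put $z:=y/(xw^3)$. By (\ref{eq:P3}), $z^2=rq-\ell/w$. So $w\in\C(r,z)$, and the function field of $\sC$ is $\C(r,z)$.
\end{proof}

\subsection{The member over $\infty$}

We make the base change $t=s^{-4}$. Let $\gamma$ be the covering transformation which sends $s$ to $is$ and fixes $x$ and $y$. We identify regular $1$-forms on a curve with invariant $1$-forms on its Jacobian, and put
\begin{equation}\label{eq:omega}
\omega_1:=s^{-1}\frac{dx}{y},\qquad \omega_2:=s^{-4}\frac{x\,dx}{y}.
\end{equation}

\begin{proposition}\label{pp:infinity}
After the base change, $J$ extends to an abelian scheme $\sA$ over a neighborhood of $s=0$, and $\gamma$ extends to $\sA$. Moreover:

(i) $\omega_1,\omega_2$ are a basis of the invariant relative $1$-forms of $\sA$;

(ii) the central fiber $\sA_0$ is a product $E_1\times E_2$ of elliptic curves, and $\gamma$ acts on it by a group automorphism of order $4$ of $E_1$ and by the identity of $E_2$.
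\end{proposition}

\begin{proof}
We use two substitutions. Here $O(s^n)$ stands for an element of $s^n\C[\xi][[s]]$.

First put $x=-s^4-s^{12}-s^{14}\xi$ and $y=s^{13}\eta$. Then
$$W=-s^8-s^{10}\xi,\qquad x^2+W=-s^{10}\xi+O(s^{16}).$$
By (\ref{eq:P1}), we obtain
\begin{equation}\label{eq:E1}
\eta^2=\xi^3-\xi+O(s),\qquad \omega_1=-\frac{d\xi}{\eta},\qquad \omega_2=O(s)\frac{d\xi}{\eta}.
\end{equation}

Next put $x=t^2\xi$ and $y=t^5\eta$. By (\ref{eq:P2}), we obtain
\begin{equation}\label{eq:E2}
\eta^2=\xi^3(\xi^2+\xi-1)+O(s^4),\qquad \omega_1=s^{11}\frac{d\xi}{\eta},\qquad \omega_2=\frac{\xi\,d\xi}{\eta}.
\end{equation}

Let $E_1$ and $E_2$ be the smooth projective models of the curves $s=0$ in (\ref{eq:E1}) and (\ref{eq:E2}). Both have genus one. They define different divisorial valuations, since $x$ has order $4$ along $E_1$ and order $-8$ along $E_2$. As they are not rational, both occur in the central fiber of any regular proper model. So $\Pic^0$ of that fiber is an abelian surface. By \cite[9.5, Theorem~4]{BLR90}, it is the identity component of the central fiber of the N\'eron model. Hence the Jacobian has good reduction $\sA$. By \cite[Theorem~2.4]{DM69}, the curve has a stable model, whose central fiber must be $E_1\cup E_2$. Thus $\sA_0=E_1\times E_2$. The action of $\gamma$ extends by the uniqueness of these models.

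By (\ref{eq:E1}) and (\ref{eq:E2}), $\omega_1$ and $\omega_2$ have no pole along $E_1$ or $E_2$. So they are sections of the relative dualizing sheaf of the stable model. The form $\omega_j$ restricts to a nonzero form on $E_j$ and to zero on the other component. This gives (i). Since $\gamma^*\omega_1=-i\omega_1$ and $\gamma^*\omega_2=\omega_2$, we get (ii).
\end{proof}

{\it From now on, we regard $\sA$ as a family over $\wt\Delta$, and write $\sA^*$ for its restriction to $\wt\Delta^*$.} A section $a$ of $\sA$ is $\gamma$-invariant if $\gamma(a(s))=a(is)$.

\section{Monodromy and the Mordell-Weil group}\label{ss:MW}

\subsection{Monodromy}

Let $U^\circ\subset U$ be the complement of the seven points in Proposition \ref{pp:nodal}. Fix $t_0\in\Delta^*$, and put $\Pi:=\pi_1(U^\circ,t_0)$ and $V:=H_1(C_{t_0},\Z)$. The intersection form makes $V$ a self-dual $\Pi$-module.

\begin{proposition}\label{pp:monodromy}
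(i) The $\Pi$-module $V/2V$ is irreducible.

(ii) The group $(\bigwedge^2V^\vee)^\Pi$ has rank one.

(iii) $V_\Pi=0$.
\end{proposition}

\begin{proof}
(i) The module $V/2V$ is the group of subsets of even cardinality of the five roots of $P(t_0,\cdot)$. As $P$ is irreducible, $\Pi$ is transitive on these roots, so some element acts as a $5$-cycle. Its characteristic polynomial on $V/2V$ is the fifth cyclotomic polynomial, which is irreducible modulo $2$.

(ii) Let $\delta_1,\dots,\delta_7\in V$ be the vanishing cycles along a distinguished system of paths, and let $g_1,\dots,g_7$ be the corresponding generators of $\Pi$. Each $\delta_j$ is nonzero and primitive, because the nodal curves are irreducible. By the Picard-Lefschetz formula,
\begin{equation}\label{eq:PL}
(g_j-1)V=\Z\delta_j .
\end{equation}
An endomorphism of $V_\Q$ commuting with $\Pi$ preserves $\Q\delta_1$, so it has a rational eigenvalue. It is then a scalar, since $V_\Q$ is irreducible by (i). Thus every invariant bilinear form is a multiple of the intersection form.

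(iii) Up to homotopy, $\sC$ is obtained from $C_{t_0}$ by attaching discs along the $\delta_j$. So $H_1(\sC,\Z)=V_\Pi$ by (\ref{eq:PL}).

Extend $\sC\to U$ to a morphism $S\to\P^1$ from a smooth projective surface. Let $N$ and $N^*$ be the preimages of $\Delta$ and $\Delta^*$. Since $S$ is rational, $H_1(S,\Z)=0$. So the Mayer-Vietoris map
$$H_1(N^*,\Z)\longrightarrow V_\Pi\oplus H_1(N,\Z)$$
is surjective. By Proposition \ref{pp:infinity} (ii), the coinvariants of $V$ under the monodromy at $\infty$ are $\Z/2\oplus\Z^2$. The group $H_1(N^*,\Z)$ is generated by these coinvariants and by a loop in the section $o$. This loop is contractible both in $\sC$ and in $N$. We therefore get a surjection
$$\Z/2\oplus\Z^2\longrightarrow V_\Pi\oplus H_1(N,\Z).$$

The substitution giving (\ref{eq:E2}) does not need the base change. So the fiber of $S$ over $\infty$ has a component of geometric genus one, and $H_1(N,\Z)$ has rank at least two. Hence the last surjection has finite kernel, and $V_\Pi$ has order at most two. By (i), $V$ has no invariant subgroup of index two. Thus $V_\Pi=0$.
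\end{proof}

\subsection{The compactified Jacobian and its sections}

We recall the standard properties of the compactified Jacobian $Y\to U$ of a family as in Proposition \ref{pp:nodal} (\cite{Ig56}, \cite{AK80}; see also \cite[Section~4]{DGS08}). It parametrizes torsion-free sheaves of rank one and degree zero. It is flat and projective over $U$, with integral fibers, and its total space is smooth. The smooth locus of $Y\to U$ is the group scheme $\sJ:=\Pic^0_{\sC/U}$, which acts on $Y$ by tensor product. At each of the seven nodal members, $\sJ_t$ is an extension of an elliptic curve by $\C^*$, and $Y_t\setminus\sJ_t$ is an elliptic curve.

We now work in the analytic topology. Over $U$, the exponential map gives an exact sequence of sheaves of holomorphic sections
$$0\to\Lambda_U\to\Lie(\sJ)\to\sJ\to0 .$$
In the same way, over $\wt\Delta$ we have
$$0\to\wt\Lambda\to\Lie(\sA)\to\sA\to0,$$
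where $\wt\Lambda$ is the constant sheaf with stalk $H_1(\sA_0,\Z)$.

\begin{definition}
Let $\sL$ be the sheaf on $\P^1$ obtained by gluing $\Lie(\sJ)$ on $U$ and $(\kappa_*\Lie(\sA))^\gamma$ on $\Delta$. Let $\Lambda\subset\sL$ be obtained likewise from $\Lambda_U$ and $(\kappa_*\wt\Lambda)^\gamma$. We put $\sG:=\sL/\Lambda$.
\end{definition}

Thus $\sG|_U$ is the sheaf of holomorphic sections of $\sJ$. A section of $\sG$ over $\Delta$ gives a $\gamma$-invariant holomorphic section of $\sA$.

\begin{proposition}\label{pp:MW}
We have $H^1(\P^1,\sG)=0$ and $J(K)\cong\Z$.
\end{proposition}

\begin{proof}
Let $e_1,e_2$ be the basis of $\Lie(\sJ)$ dual to $dx/y$, $x\,dx/y$. By (\ref{eq:omega}) and Proposition \ref{pp:infinity} (i), $se_1,s^4e_2$ are a basis of $\Lie(\sA)$. Taking invariants, we see that $\tau e_1,\tau e_2$ are a basis of $\sL$ on $\Delta$. Hence $\sL\cong\sO_{\P^1}(-1)^{\oplus2}$, and all its cohomology vanishes. Therefore
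$$H^j(\P^1,\sG)\cong H^{j+1}(\P^1,\Lambda).$$

The restriction of $\Lambda$ to $U^\circ$ is the local system $V$, and the complement of $U^\circ$ is finite. By Poincar\'e duality and Proposition \ref{pp:monodromy} (iii),
$$H^1(\P^1,\sG)\cong H^2(\P^1,\Lambda)\cong H^2_c(U^\circ,V)\cong V_\Pi=0 .$$

At a nodal member, the stalk of $\Lambda$ is the period lattice of $\sJ_t$, which has rank $3$. At $\infty$, the stalk is $H_1(E_2,\Z)$, which has rank $2$. So
$$\chi(\P^1,\Lambda\otimes\Q)=4\cdot(2-8)+7\cdot3+2=-1 .$$
Since $H^0(\P^1,\Lambda)\subset H^0(\P^1,\sL)=0$, the finitely generated group $H^0(\P^1,\sG)\cong H^1(\P^1,\Lambda)$ has rank one.

We compare this group with $J(K)$. The pull-back of $Y$ and the abelian scheme $\sA$ glue to a proper scheme over the projective $s$-line. A global section of $\sG$ gives a $\gamma$-invariant holomorphic section of this scheme, which is algebraic by GAGA. So $H^0(\P^1,\sG)\subset J(K)$.

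Conversely, let $a\in J(K)$. It extends to a section of $Y\to U$, and this section lies in $\sJ$ because $Y$ is smooth. It also extends to a $\gamma$-invariant section of $\sA$. Write $a=\exp(v)$ on $\wt\Delta$. Then $4a$ is the exponential of the invariant section $\sum_{j=0}^3\gamma^jv$. So $4J(K)\subset H^0(\P^1,\sG)$.

Finally, the $n$-torsion subgroup of $J(K)$ is
$$(V/nV)^\Pi\cong{\rm Hom}(V_\Pi,\Z/n)=0 .$$
Hence $J(K)\cong4J(K)$ is finitely generated, torsion-free and of rank one.
\end{proof}

\begin{remark}
A nonzero element of $J(K)$ can be seen directly. Putting $r=1$ in (\ref{eq:P3}), we find that
$$x=w^2-w,\qquad y=w^3(w^2-w),\qquad t=w-\frac1{w^2-w}$$
define a closed point $Q$ of degree three on the generic fiber of $\sC$. Every member of $|3o|$ contains $o$, so the class of $Q-3o$ is not zero.
\end{remark}

\section{Logarithmic transformation and projectivity}\label{ss:log}

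Choose a primitive element $\lambda\in H_1(E_2,\Z)$. We regard it as a $\gamma$-invariant section of $\wt\Lambda\subset\Lie(\sA)$. Then $b:=\exp(\lambda/4)$ is a $\gamma$-invariant section of $\sA$ of order $4$. So
$$\gamma':=T_b\circ\gamma$$
is an automorphism of $\sA$ of order $4$. The group $\langle\gamma'\rangle$ acts freely on $\sA^*$, as it acts freely on $\wt\Delta^*$. It also acts freely on $\sA_0$, as $\gamma'$ translates the factor $E_2$ by a point of order $4$. Let
$$\theta:\sA\to X_\Delta:=\sA/\langle\gamma'\rangle$$
be the quotient map, which is \'etale. The function $\tau=s^4$ gives a proper map $X_\Delta\to\Delta$. Its central fiber is the bielliptic surface $\sA_0/\langle\gamma'\rangle$ with multiplicity $4$.

The formula
$$\sigma(s):=\exp\Big(\frac{\log s}{2\pi i}\,\lambda(s)\Big)$$
defines a single-valued holomorphic section of $\sA^*$. It satisfies
$$\sigma(is)=\gamma(\sigma(s))+b(is),$$
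that is, $T_\sigma\circ\gamma=\gamma'\circ T_\sigma$. So $T_\sigma$ induces a biholomorphic map over $\Delta^*$
$$\psi:\ Y|_{\Delta^*}=\sA^*/\langle\gamma\rangle\ \longrightarrow\ \sA^*/\langle\gamma'\rangle=X_\Delta|_{\Delta^*}.$$

\begin{definition}\label{def:X}
Let $X$ be obtained by gluing $Y$ and $X_\Delta$ by $\psi$, and let $f:X\to\P^1$ be the induced map.
\end{definition}

{\it In the rest of this section and in the next one, $X$ is the compact complex manifold in Definition \ref{def:X}.} All fibers of $f$ are irreducible.

\begin{proposition}\label{pp:canonical}
The manifold $X$ is simply connected and has trivial canonical bundle.
\end{proposition}

\begin{proof}
The zero section of $Y$ gives $\pi_1(Y|_{U^\circ})=V\rtimes\Pi$. This group surjects onto $\pi_1(X)$, since the complement of $Y|_{U^\circ}$ is a proper analytic subset of $X$. The subgroup $\Pi$ has trivial image, because the zero section extends over $U=\C$. So $\pi_1(X)$ is a quotient of $V_\Pi=0$.

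Regarding $dx/y$ and $x\,dx/y$ as invariant relative $1$-forms on $\sJ$, put
$$\Omega:=\frac{dx}{y}\wedge\frac{x\,dx}{y}\wedge dt .$$
This is a nowhere vanishing holomorphic $3$-form on $\sJ$. As $Y$ is smooth and $Y\setminus\sJ$ has codimension two, it extends to a nowhere vanishing form on $Y$. Its pull-back to $\sA^*$ is
$$(s\omega_1)\wedge(s^4\omega_2)\wedge(-4s^{-5}ds)=-4\,\omega_1\wedge\omega_2\wedge ds .$$
By Proposition \ref{pp:infinity} (i), this extends to a nowhere vanishing form on $\sA$. It is invariant under $\gamma$ and under translation by any local holomorphic section. Hence it descends to $X_\Delta$, and it agrees with $\Omega$ under $\psi$.
\end{proof}

\begin{proposition}\label{pp:projective}
The manifold $X$ is projective.
\end{proposition}

\begin{proof}
Let $M$ be an algebraic line bundle on $Y$, ample over $U$. Its pull-back to $\sA^*$ extends to a line bundle $\wt M$ on $\sA$, since the abelian scheme is regular. A line bundle on an abelian scheme which is ample on one fiber is ample on all fibers. So $\wt M$ is also ample on $\sA_0$.

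The section $4\sigma$ is $\gamma$-invariant, so it is a section of $\sG$ over $\Delta^*=U\cap\Delta$. By Proposition \ref{pp:MW} and the Mayer-Vietoris sequence, we can write
\begin{equation}\label{eq:split}
4\sigma=a_U+a_\Delta,\qquad a_U\in\sG(U),\quad a_\Delta\in\sG(\Delta).
\end{equation}
Define holomorphic line bundles on $Y$ and on $\sA$ by
$$L:=M^{\otimes3}\otimes T_{a_U}^*M,\qquad \wt L:=\wt M^{\otimes3}\otimes T_{-a_\Delta}^*\wt M .$$
Both are ample on all fibers.

Put $L':=(\psi^{-1})^*L$, a line bundle on $X_\Delta|_{\Delta^*}$. On $\sA^*$ we have
$$\theta^*L'\cong(T_{-\sigma}^*\wt M)^{\otimes3}\otimes T_{a_U-\sigma}^*\wt M .$$
By the theorem of the square, the right hand side is isomorphic on each fiber to $\wt M^{\otimes3}\otimes T_{a_U-4\sigma}^*\wt M$, which is $\wt L$ by (\ref{eq:split}). By Grauert's theorem, $\theta^*L'$ and $\wt L|_{\sA^*}$ differ by the pull-back of a line bundle on $\wt\Delta^*$. Every holomorphic line bundle on a punctured disc is trivial. So $\theta^*L'\cong\wt L|_{\sA^*}$.

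Let $L_\Delta$ be the norm of $\wt L$ under the \'etale covering $\theta$ of degree $4$. It restricts to $(L')^{\otimes4}$ over $\Delta^*$. It is ample on all fibers, because $\theta^*L_\Delta\cong\bigotimes_{j=0}^3(\gamma'^{\,j})^*\wt L$. Therefore $L^{\otimes4}$ and $L_\Delta$ glue to a holomorphic line bundle $H$ on $X$ which is ample on every fiber of $f$. Then $H$ is $f$-ample, and $H\otimes f^*\sO_{\P^1}(n)$ is ample for large $n$.
\end{proof}

\section{Proof of main Theorem}\label{ss:proof}

We need the following well-known form of the Shioda-Tate formula, in which no section is assumed.

\begin{lemma}\label{lem:ST}
Let $Z$ be a Calabi-Yau threefold and let $Z\to\P^1$ be a morphism whose general fiber $F$ is an abelian surface. Let $A$ be the Picard variety of the generic fiber $Z_K$, let $n_p$ be the number of irreducible components of the fiber over $p\in\P^1$, and let $\nu$ be the rank of the image of $\Pic(Z)\to H^2(F,\Z)$. Then the vertical divisors generate a subgroup of $\Pic(Z)$ of rank $1+\sum_p(n_p-1)$, and
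$$\rho(Z)=1+\sum_p(n_p-1)+\nu+\rank A(K).$$
\end{lemma}

\begin{proof}
We have $\rho(Z)=\rank\Pic(Z)$, as $h^1(Z,\sO_Z)=0$. The restriction $\Pic(Z)\to\Pic(Z_K)$ is surjective. Its kernel is the group of vertical divisors modulo the divisors of elements of $K^*$, which has the stated rank. By Tsen's theorem, $\Pic(Z_K)$ is the group of $K$-points of the Picard scheme of $Z_K$. So the kernel of $\Pic(Z_K)\to H^2(F,\Z)$ is $A(K)$.
\end{proof}

We now prove Theorem \ref{thm:main}. By Propositions \ref{pp:canonical} and \ref{pp:projective}, $X$ is a simply connected Calabi-Yau threefold. By GAGA, $f$ is a morphism. The property (ii) holds by construction.

Let us apply Lemma \ref{lem:ST} to $f$. All $n_p$ are equal to $1$. The image of $\Pic(X)$ in $H^2(F,\Z)=\bigwedge^2V^\vee$ is nonzero and is fixed by $\Pi$. So $\nu=1$ by Proposition \ref{pp:monodromy} (ii). Over $U^\circ$, the families $X$ and $Y$ are biholomorphic, so they define the same variation of integral Hodge structures. An abelian scheme over a smooth complex variety is determined by its variation of Hodge structures (\cite[4.4.3]{De71}). Hence the Picard variety of $X_K$ is $J^\vee\cong J$. By Proposition \ref{pp:MW},
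$$\rho(X)=1+0+1+1=3 .$$
By Serre duality $h^2(X,\sO_X)=0$, so $h^{1,1}(X)=3$. Every fiber of $f$ has topological Euler number zero, and therefore so does $X$. This gives $h^{2,1}(X)=3$, and (i) is proved.

Let $a\in J(K)$. As we saw in the proof of Proposition \ref{pp:MW}, $a$ extends to a section of $\sJ$ and to a $\gamma$-invariant section of $\sA$. So $T_a$ is an automorphism of $Y$ and of $\sA$. It commutes with $\gamma'$ and with $T_\sigma$. Hence it defines a biholomorphic automorphism of $X$, which is biregular by GAGA. This action of $J(K)\cong\Z$ is faithful, because it is faithful on $Y$. This proves (iii).

The last assertion follows, since Calabi-Yau threefolds of Picard number at most two have finite automorphism groups (\cite{Og14}). \qed

\section{Applications: deformations and a converse}\label{ss:application}

For a Calabi-Yau threefold $X$, let $N^1(X)$ be the group of numerical classes of divisors. The action of $\Aut(X)$ on $N^1(X)$ has finite kernel (\cite[Proposition~2.4]{Og14}).

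\begin{proposition}
The threefold $X$ in Theorem \ref{thm:main} has a smooth three-dimensional deformation space. All its small deformations are simply connected Calabi-Yau threefolds of Picard number $3$ with infinite automorphism group.
\end{proposition}

\begin{proof}
By the Bogomolov-Tian-Todorov theorem, the Kuranishi space is smooth of dimension $h^{2,1}(X)=3$. The Kuranishi family is universal, since $X$ has no nonzero vector fields. Its members are simply connected K\"ahler manifolds with trivial canonical bundle, $h^{2,0}=0$ and $b_2=3$. So they are projective of Picard number $3$.

All of $H^3(X,\C)$ is primitive, because $b_5(X)=0$. So $\Aut(X)$ preserves a positive definite Hermitian form on it, as well as the integral lattice, and thus acts through a finite group. Choose $g\in\Aut(X)$ of infinite order acting trivially on $H^3(X,\C)$. By the local Torelli theorem, $g$ acts trivially on the Kuranishi space. So it extends to every small deformation, and the extension acts on $H^2$ with infinite order.
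\end{proof}

The next theorem shows that the shape of our example is forced. We keep semi-ampleness as a hypothesis. It is a special case of the generalised abundance conjecture, a proof of which is announced in the preprint \cite{OA26}.

\begin{theorem}\label{thm:converse}
Let $X$ be any Calabi-Yau threefold with $\rho(X)=3$ and infinite $\Aut(X)$. Assume that every nef line bundle on $X$ is semi-ample. Then:

(i) every automorphism of $X$ has a power which acts unipotently on $N^1(X)$, so no automorphism has positive entropy;

(ii) there is a fibration $X\to\P^1$ in abelian surfaces, all of whose fibers are irreducible, such that $\nu=1$ and $\rank A(K)=1$ in the notation of Lemma \ref{lem:ST}.
\end{theorem}

\begin{proof}
By the results of \cite{OS01} and \cite{HK14} recalled in the Introduction, $\pi_1(X)$ is finite. In particular, $c_2(X)\ne0$ as a linear form on $N^1(X)$. Let $g\in\Aut(X)$ be of infinite order. Replacing $g$ by $g^2$, we may assume that $g^*$ has determinant $1$ on $N^1(X)$. By \cite[Propositions~2.4, 3.1, 3.2, 4.2 and Lemma~4.1]{LOP13}, one of the following holds.

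Case (1). The plane $c_2(X)^\perp\subset N^1(X)_\R$ is spanned by two nef classes $D_+,D_-$, with $D_+^2\equiv D_-^2\equiv0$ and $D_+D_-\not\equiv0$.

Case (2). The map $g^*$ is unipotent with a single Jordan block. There is a Jordan basis $D_0,D_1,D_2$ of $N^1(X)_\Q$ with $g^*D_0=D_0$, such that $D_0^2\equiv D_0D_1\equiv0$ and $c_2(X)D_0=0$.

We first exclude Case (1). The plane $c_2(X)^\perp$ is rational, so it contains an integral class $D$ which is a positive linear combination of $D_+$ and $D_-$. Then $D$ is nef, $D^3=0$ and $D^2\not\equiv0$. A multiple of $D$ defines a fibration $\phi:X\to Z$ in curves of genus one over a normal projective surface. The curves contracted by $\phi$ are orthogonal to $D_+$ and $D_-$, so they are all numerically proportional.

Suppose that $\phi$ maps a prime divisor $E$ to a point. Then $E$ is disjoint from a general fiber, so it has degree zero on every contracted curve. Thus $E^2H=0$ for a general very ample surface $H$. On the other hand, the generically finite map $\phi|_H$ contracts $E\cap H$, so $E^2H<0$. This contradiction shows that all fibers of $\phi$ are one-dimensional.

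Take a general $S\in|mD|$ with $m$ large and divisible. Then $S=\phi^*\Gamma$ is a smooth surface over a smooth ample curve $\Gamma$, which lies in the smooth locus of $Z$. Its canonical bundle $\sO_S(S)$ is a pull-back from $\Gamma$, and
$$c_2(S)=c_2(X)S+S^3=0 .$$
So every fiber of $S\to\Gamma$ is a multiple of a smooth elliptic curve. By adjunction, the normal bundle of this curve is trivial. The order of this bundle is the multiplicity (\cite[III, Lemma~8.3]{BHPV04}), so $S\to\Gamma$ is smooth. Hence $\phi$ is smooth along $S$. As $\Gamma$ is ample, $\phi$ is smooth over a smooth open set $Z^\circ\subset Z$ with finite complement. The complement of $X^\circ:=\phi^{-1}(Z^\circ)$ has codimension at least two, so $\pi_1(X^\circ)=\pi_1(X)$ is finite.

By the homotopy sequence of the torus bundle $X^\circ\to Z^\circ$, some element of $\pi_2(Z^\circ)$ has nonzero image in the fundamental group of the fiber. Pull the bundle back to the corresponding $2$-sphere. The total space is a closed oriented $4$-manifold with $b_1=1$ and Euler number zero, so it has $b_2=0$. But the pull-back of an ample class of $X$ is nonzero on the fiber. This contradiction excludes Case (1), and proves (i).

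We are therefore in Case (2). For a general ample class $H$, the limit of $(g^*)^nH/n^2$ is a nonzero multiple of $D_0$. So we may assume that $D_0$ is nef. A multiple of $D_0$ defines a fibration over a curve, which is $\P^1$ as $h^1(X,\sO_X)=0$. Its general fiber $F$ has trivial canonical bundle and $c_2(F)=c_2(X)F=0$. So $F$ is an abelian surface. Since $D_0D_1\equiv0$, the Hodge index theorem on $F$ gives $D_1|_F\equiv0$. Hence $\nu=1$.

The automorphism $g$ permutes the fibers, so some power of $g$ fixes the classes of all vertical prime divisors. The fixed space of this power is the line spanned by $D_0$. By Lemma \ref{lem:ST}, all fibers are irreducible and $\rank A(K)=1$.
\end{proof}

\end{document}
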